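\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[english]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{An elementary proof of a regularizing property\\ of the 2D eikonal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lamy, Lorent and Peng proved that a divergence-free unit vector field in the plane with Besov regularity $B^{1/3}_{6,\infty}$ is locally Lipschitz outside a locally finite set. We give a short proof which needs only Morrey's inequality and the almost everywhere differentiability of Lipschitz functions. In a separate section we combine a quantitative form of the same idea with entropies, and extend the result to $B^{s}_{p,\infty}$ whenever $sp>1$. This covers the whole conjectured range $s=1/3$, $p>3$.
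\end{abstract}

\section{Introduction}

We consider vector fields $m\colon\Omega\to\R^2$, on an open set $\Omega\subset\R^2$, which satisfy the eikonal equation in the weak form
\begin{align}\label{eq:eik}
|m|=1\quad\text{a.e. in }\Omega,\qquad \dv m=0\quad\text{in }\mathcal D'(\Omega)\,.
\end{align}
Write $i$ for the rotation of angle $\pi/2$. On each disk $D\subset\Omega$ we then have $im=\nabla u$, where $u$ is $1$-Lipschitz and $|\nabla u|=1$ a.e.

Solutions of \eqref{eq:eik} can be very rough, but a small amount of regularity improves by itself:
\begin{itemize}
\item Continuous solutions are locally Lipschitz, see \cite{CC10,ignat24}.
\item Solutions in $W^{1/p,p}$ are locally Lipschitz outside a locally finite set, for $p\leq 2$ by \cite{ignat12} and for $p\leq 3$ by \cite{DLI15}.
\end{itemize}
The vortex $ix/|x|$ shows that point singularities must be allowed. For $0<s<1$ and $1\leq p<\infty$, we write $m\in B^s_{p,\infty}(\Omega)$ if
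\begin{align*}
[m]_{B^s_{p,\infty}(\Omega)}=\sup_{h\neq 0}\frac{1}{|h|^{s}}\|m(\cdot+h)-m\|_{L^p(\Omega\cap(\Omega-h))}<\infty\,.
\end{align*}
Motivated by the Aviles-Giga conjecture, Lamy, Lorent and Peng \cite[(1.2)]{LLP25} conjectured that $B^{1/3}_{p,\infty}$ regularity has the same effect for every $p>3$. Their main theorem is the case $p=6$.

\begin{thm}[{\cite[Theorem~1.1]{LLP25}}]\label{t:main}
Any solution $m\in B^{1/3}_{6,\infty}(\Omega)$ of \eqref{eq:eik}, in any open set $\Omega\subset\R^2$, is locally Lipschitz outside a locally finite set.
\end{thm}

The only earlier proof we know of is the original one. It shows that integral curves of the mollified field $im*\rho_\e$ are almost straight. It relies on the kinetic formulation and a refinement of the Besov estimate of \cite{GL20}, on the integrability of entropy productions \cite{LP23}, and on the description of zero-energy states in \cite{JOP02}.

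The proof given here uses none of these tools. It looks at the points where $u$ fails to increase, or fails to decrease, at unit rate. For a $1$-Lipschitz function $u$ on an open disk $D$ and $\lambda\in[0,1)$, let $S_\lambda$ be the set of $x\in D$ for which there is a sign $\sigma\in\lbrace\pm1\rbrace$ such that
\begin{align}\label{eq:S}
\sigma\big(u(y)-u(x)\big)\leq\lambda|y-x|\qquad\text{for all $y$ close enough to $x$}\,.
\end{align}
These sets increase with $\lambda$, and $S_0$ is the set of local extremum points of $u$. The theorem splits into two statements.

\begin{prop}\label{p:rigid}
Let $u$ be $1$-Lipschitz in a disk $D$. If $S_\lambda$ is finite for every $\lambda\in[0,1)$, then $\nabla u$ is locally Lipschitz in $D\setminus S_0$.
\end{prop}

\begin{lem}\label{l:count}
Let $u$ be $1$-Lipschitz in a disk $D$, with $|\nabla u|=1$ a.e. Then
\begin{align*}
\card(S_\lambda)\lesssim(1-\lambda)^{-6}\,[\nabla u]^6_{B^{1/3}_{6,\infty}(D)}\qquad\forall\lambda\in[0,1)\,.
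\end{align*}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:main} from Proposition~\ref{p:rigid} and Lemma~\ref{l:count}]
In any disk $D\subset\Omega$, write $im=\nabla u$. The lemma shows that all the sets $S_\lambda$ are finite. By the proposition, $m$ is locally Lipschitz in $D$ outside the finite set $S_0$.
\end{proof}

Proposition~\ref{p:rigid} adapts an argument of Caffarelli and Crandall \cite[Lemma~2.2]{CC10}, also presented in \cite{ignat24}: for an everywhere differentiable solution, they differentiate the maximum of $u$ over a disk with respect to the radius. The count in Lemma~\ref{l:count} rests on the same scaling as the covering argument in \cite[Lemma~4.1]{LLP25}. Our observation is that this count can be applied directly to the points where the argument of Caffarelli and Crandall breaks down.

\subsection{Extension to all exponents above the critical one}

For $p<6$ the count is no longer available. However, the maximum of $u$ over a circle still grows at unit rate for most radii, and this is enough to make the entropy productions vanish.

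\begin{thm}\label{t:general}
Let $0<s<1$ and $1/s<p<\infty$. Any solution $m\in B^{s}_{p,\infty}(\Omega)$ of \eqref{eq:eik} satisfies
\begin{align}\label{eq:kin}
\xi\cdot\nabla\mathbf 1_{m\cdot\xi>0}=0\quad\text{in }\mathcal D'(\Omega)\,,\qquad\forall\xi\in\mathbb S^1\,,
\end{align}
and is locally Lipschitz outside a locally finite set.
\end{thm}

This proves the conjecture recalled above. The condition $sp>1$ is sharp, because solutions which jump across a line are locally in $B^{1/p}_{p,\infty}$. For the last assertion of Theorem~\ref{t:general} we do use the theorem of Jabin, Otto and Perthame \cite[Theorem~1.3]{JOP02}: \emph{a measurable map $m\colon\Omega\to\mathbb S^1$ which satisfies \eqref{eq:kin} is locally Lipschitz outside a locally finite set.}

\begin{rem}
In \cite[Theorem~1.5]{LLP25}, a solution $m\in B^{1/3}_{p,\infty}(B_4)$ which equals $ix/|x|$ outside $B_1$ is shown to equal $ix/|x|$ in $B_1$ too, provided $p>(47+\sqrt{553})/12$. See \cite{LLP26} for an application. Theorem~\ref{t:general} gives this for all $p>3$. Indeed, by \eqref{eq:kin} the compactly supported function $\mathbf 1_{m\cdot\xi>0}-\mathbf 1_{ix\cdot\xi>0}$ has zero derivative in the direction $\xi$, so it vanishes a.e. It remains to let $\xi$ run through a countable dense subset of $\mathbb S^1$.
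\end{rem}

\paragraph{Plan of the article.}
Proposition~\ref{p:rigid} is proved in \S~\ref{s:rigid} and Lemma~\ref{l:count} in \S~\ref{s:count}. This completes the proof of Theorem~\ref{t:main}, which uses nothing from \S~\ref{s:general}. That last section contains the proof of Theorem~\ref{t:general}.

\paragraph{Notation.}
The open disk of center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. We write $A\lesssim B$ if $A\leq CB$, where the constant $C$ is absolute unless stated otherwise. Maps which agree a.e. are identified.

\section{Proof of Proposition~\ref{p:rigid}}\label{s:rigid}

The set $S=\bigcup_{\lambda<1}S_\lambda=\bigcup_{k\geq1}S_{1-1/k}$ is countable. Let $x$ be a point of differentiability of $u$, and let $R>0$ be such that $\overline{B_R(x)}\subset D\setminus S_0$. We claim that
\begin{align}\label{eq:rays}
|\nabla u(x)|=1\qquad\text{and}\qquad u\big(x\pm R\,\nabla u(x)\big)=u(x)\pm R\,.
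\end{align}
Following \cite{CC10}, consider the nondecreasing $1$-Lipschitz function
\begin{align*}
M(r)=\max_{\overline{B_r(x)}}u=\max_{|z|\leq1}u(x+rz)\,,\qquad 0\leq r\leq R\,,
\end{align*}
and pick $x_r\in\overline{B_r(x)}$ with $u(x_r)=M(r)$. Since $x_r\notin S_0$, we have $|x_r-x|=r$. The points $x_r$ are therefore distinct, so for a.e. $r\in(0,R)$ we have both that $x_r\notin S$ and that $M'(r)$ exists. For such $r$,
\begin{align*}
u(y)-u(x_r)\leq M\big(r+|y-x_r|\big)-M(r)=\big(M'(r)+o(1)\big)|y-x_r|
\end{align*}
as $y\to x_r$, and $x_r\notin S$ forces $M'(r)=1$. Hence $M(R)=u(x)+R$, that is, $u(x+Re)=u(x)+R$ for some $e\in\mathbb S^1$. As $u$ is $1$-Lipschitz, it has slope $1$ along the whole segment $[x,x+Re]$. Thus $\nabla u(x)\cdot e=1$, and so $\nabla u(x)=e$. The same reasoning applied to $-u$ completes the proof of \eqref{eq:rays}.

Now let $\overline{B_{2R}(x_0)}\subset D\setminus S_0$, and let $x,y\in B_R(x_0)$ be points of differentiability of $u$. Set $a=\nabla u(x)$ and $b=\nabla u(y)$. By \eqref{eq:rays}, the Lipschitz bound on $u$ and the parallelogram law,
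\begin{align*}
4R&=\big[u(x+Ra)-u(y-Rb)\big]+\big[u(y+Rb)-u(x-Ra)\big]\\
&\leq\big|R(a+b)+(x-y)\big|+\big|R(a+b)-(x-y)\big|\\
&\leq2\sqrt{R^2|a+b|^2+|x-y|^2}\,.
\end{align*}
Since $|a+b|^2=4-|a-b|^2$, this is the inequality
\begin{align*}
|\nabla u(x)-\nabla u(y)|\leq\frac{|x-y|}{R}\,.
\end{align*}
As $u$ is differentiable a.e., $\nabla u$ is Lipschitz in $B_R(x_0)$.\qed

\section{Proof of Lemma~\ref{l:count}}\label{s:count}

Morrey's inequality \cite[\S~4.5.3]{EG92} states that, for a Lipschitz function $f$ on $\overline{B_r(x)}$,
\begin{align}\label{eq:morrey}
|f(y)-f(x)|^6\lesssim r^4\int_{B_r(x)}|\nabla f|^6\qquad\forall y\in\overline{B_r(x)}\,.
\end{align}
Let $x\in S_\lambda$, and take $r$ so small that $\overline{B_r(x)}\subset D$ and \eqref{eq:S} holds on this disk. For any $e\in\mathbb S^1$, the function $f(y)=u(y)-e\cdot y$ satisfies
\begin{align*}
\sigma\big(f(x+\sigma re)-f(x)\big)\leq\lambda r-r\,,
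\end{align*}
so \eqref{eq:morrey} gives $(1-\lambda)^6r^2\lesssim\int_{B_r(x)}|\nabla u-e|^6$. For a.e. $z\in B_r(x)$ we may choose $e=\nabla u(z)$. Integrating in $z$, we get
\begin{align*}
(1-\lambda)^6r^4\lesssim\int_{B_r(x)}\int_{B_r(x)}|\nabla u(y)-\nabla u(z)|^6\,dy\,dz\,.
\end{align*}
Given $N$ distinct points of $S_\lambda$, take $r$ so small that this holds at each of them and that the $N$ disks are disjoint. Summing and writing $y=z+h$, we obtain
\begin{align*}
N(1-\lambda)^6r^4
&\lesssim\int_{B_{2r}}\int_{D\cap(D-h)}|\nabla u(z+h)-\nabla u(z)|^6\,dz\,dh\\
&\leq[\nabla u]^6_{B^{1/3}_{6,\infty}(D)}\int_{B_{2r}}|h|^2\,dh
\lesssim[\nabla u]^6_{B^{1/3}_{6,\infty}(D)}\,r^4\,.
\end{align*}
Dividing by $(1-\lambda)^6r^4$ gives the bound on $N$.\qed

\section{Proof of Theorem~\ref{t:general}}\label{s:general}

An entropy, in the sense of \cite{DKMO01}, is a map $\Phi\in C^\infty(\mathbb S^1;\R^2)$ such that
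\begin{align*}
\frac{d}{d\theta}\Phi(e^{i\theta})=\alpha(e^{i\theta})\,ie^{i\theta}\qquad\text{for some }\alpha\in C^\infty(\mathbb S^1;\R)\,.
\end{align*}
We fix $\beta\in(0,sp-1)$ and set
\begin{align*}
E(m;U)=\int_U\int_U\frac{|m(y)-m(z)|^p}{|y-z|^{3+\beta}}\,dy\,dz\,.
\end{align*}
This is finite if $m\in B^s_{p,\infty}(\Omega)$ and $U\subset\Omega$ is bounded, because $|h|^{sp-3-\beta}$ is locally integrable in $\R^2$. In this section, constants may depend on $p$, $\beta$ and $\Phi$.

The role of \eqref{eq:rays} is now played by its approximate version
\begin{align}\label{eq:approx}
\max_{\partial B_6(x)}u\geq u(x)+6-\eta\,,\qquad
\min_{\partial B_6(x)}u\leq u(x)-6+\eta\qquad\forall x\in B_3\,.
\end{align}
The next two lemmas say that $E$ controls the defect $\eta$, and that $\eta$ controls the entropy productions. It is essential that both bounds are linear. In both, $m$ solves \eqref{eq:eik} in $B_{10}$ and $im=\nabla u$.

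\begin{lem}\label{l:defect}
Property \eqref{eq:approx} holds for some $0\leq\eta\lesssim E(m;B_{10})$.
\end{lem}

\begin{lem}\label{l:entropy}
If \eqref{eq:approx} holds and $\Phi$ is an entropy, then
\begin{align*}
\Big|\int\Phi(m)\cdot\nabla\zeta\,dx\Big|\lesssim\eta\,\|\nabla\zeta\|_\infty\qquad\forall\zeta\in C_c^\infty(B_1)\,.
\end{align*}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:general} from Lemmas~\ref{l:defect} and \ref{l:entropy}]
Let $\Phi$ be an entropy, let $U\subset\subset\Omega$ be open, and let $\zeta\in C_c^\infty(U)$. Fix $\chi\in C_c^\infty(B_1)$ with $\sum_{j\in\mathbb Z^2}\chi(\cdot-j)=1$. For small $r>0$, and each $a\in r\mathbb Z^2$ such that $B_r(a)$ meets $\supp\zeta$, we have $B_{10r}(a)\subset U$. Set
\begin{align*}
m_a(x)=m(a+rx)\,,\qquad\zeta_a(x)=\zeta(a+rx)\chi(x)\,.
\end{align*}
Then $E(m_a;B_{10})=r^{\beta-1}E(m;B_{10r}(a))$ and $\|\nabla\zeta_a\|_\infty\lesssim\|\zeta\|_{C^1}$. The two lemmas and the bounded overlap of the disks $B_{10r}(a)$ give
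\begin{align*}
\Big|\int\Phi(m)\cdot\nabla\zeta\,dx\Big|
&=\Big|\sum_a r\int\Phi(m_a)\cdot\nabla\zeta_a\,dx\Big|\\
&\lesssim r^\beta\|\zeta\|_{C^1}\sum_aE(m;B_{10r}(a))
\lesssim r^\beta\|\zeta\|_{C^1}E(m;U)\,.
\end{align*}
Letting $r\to0$ shows that $\dv\Phi(m)=0$ in $\Omega$.

We deduce \eqref{eq:kin} by an approximation from \cite{DKMO01}. Take $h_k\in C^\infty(\R)$ with $h_k=0$ on $(-\infty,0]$, $0\leq h_k'\leq1$, and $h_k'=1$ on $[1/k,\infty)$. Given $\xi\in\mathbb S^1$, set
\begin{align*}
\varphi_k(\theta)=h_k(e^{i\theta}\cdot\xi)\,,\qquad
\Phi_k(e^{i\theta})=\varphi_k(\theta)e^{i\theta}+\varphi_k'(\theta)\,ie^{i\theta}\,.
\end{align*}
The maps $\Phi_k$ are entropies, with $\alpha=\varphi_k+\varphi_k''$. They are uniformly bounded, and $\Phi_k(z)\to\xi\mathbf 1_{z\cdot\xi>0}$ for every $z\in\mathbb S^1$. Dominated convergence yields \eqref{eq:kin}, and \cite[Theorem~1.3]{JOP02} gives the last assertion.
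\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:defect}]
Fix $x\in B_3$, write $g=\nabla u$, and assume that $E=E(m;B_{10})$ is finite. Call $r\in(0,6)$ \emph{good} if $u$ is differentiable at every point of $\partial B_r(x)$, and
\begin{align*}
|\nabla u(y)|=1\,,\quad|\nabla u(y)-\nabla u(y')|\leq\frac12\qquad\forall y,y'\in\partial B_r(x)\,.
\end{align*}

We first show, by a standard trace argument, that all radii outside a set of measure $\lesssim E$ are good. For $y\in B_9$, $z\in B_{10}$ and $k\geq0$ set
\begin{align*}
&g_k(y)=\fint_{B_{2^{-k}}(y)}g\,,\qquad
\omega_k(y)=\fint_{B_{2^{-k}}(y)}|g-g_k(y)|\,,\\
&G(z)=\int_{B_{10}}\frac{|g(z)-g(z')|^p}{|z-z'|^{3+\beta}}\,dz'\,.
\end{align*}
Then $\int_{B_{10}}G=E$, and Jensen's inequality gives
\begin{align*}
\omega_k(y)^p\lesssim2^{k(1-\beta)}\int_{B_{2^{-k}}(y)}G\,.
\end{align*}
If $y\in\partial B_r(x)$, every $z\in B_{2^{-k}}(y)$ satisfies $\big||z-x|-r\big|<2^{-k}$. By Fubini's theorem we infer
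\begin{align*}
\int_0^6\max_{\partial B_r(x)}\omega_k^p\,dr\lesssim2^{-k\beta}E\,.
\end{align*}
Since $\beta>0$, the triangle inequality in $L^p(0,6)$ implies
\begin{align*}
\int_0^6W^p\,dr\lesssim E\,,\qquad\text{where }W(r)=E^{1/p}+\sum_{k\geq0}\max_{\partial B_r(x)}\omega_k\,.
\end{align*}
Suppose that $W(r)<\infty$, and let $y,y'\in\partial B_r(x)$. As $|g_{k+1}-g_k|\leq4\omega_k$, the averages $g_k(y)$ converge to some $g_*(y)$. As $\omega_k(y)\to0$, the point $y$ is a Lebesgue point of $g$ with value $g_*(y)$. In particular $|g_*(y)|=1$. Since $g$ is bounded, \eqref{eq:morrey} applied to $z\mapsto u(z)-g_*(y)\cdot z$ shows that $u$ is differentiable at $y$, with gradient $g_*(y)$. Jensen's inequality also gives $|g_0(y)-g_0(y')|\lesssim E^{1/p}$, and therefore $|g_*(y)-g_*(y')|\lesssim W(r)$. So $r$ is good as soon as $W(r)$ is below a fixed positive constant. By Chebyshev's inequality, this holds outside a set of measure $\lesssim E$.

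Next we consider the $1$-Lipschitz function $M(r)=\max_{e\in\mathbb S^1}u(x+re)$. Let $r$ be a good radius at which $M$ is differentiable, and let $e$ attain the maximum. The tangential derivative of $u$ vanishes at $x+re$, so $\nabla u(x+re)=\pm e$. If the sign were negative, we would have $|\nabla u+e|\leq1/2$ on the whole circle. Integrating along a half-circle would then give
\begin{align*}
u(x-re)-u(x+re)\geq2r-\frac{\pi r}{2}>0\,,
\end{align*}
contradicting the choice of $e$. Hence $\nabla u(x+re)=e$. Since $M(t)\geq u(x+te)$ with equality at $t=r$, we get $M'(r)=1$.

Thus $M'=1$ outside a set of measure $\lesssim E$, and $M'\geq-1$ a.e. It follows that $M(6)\geq u(x)+6-CE$. The same argument applies to $-u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:entropy}]
We may assume $0<\eta\leq1$: the estimate is trivial for $\eta>1$, and the case $\eta=0$ follows by taking a limit. We will construct a smooth $1$-Lipschitz function $f$ on $B_{3/2}$ such that
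\begin{align}
&|\nabla^2f|\lesssim1\,,\qquad|u-f|\leq2\eta\,,\label{eq:f1}\\
&\int_{B_1}\big(|\nabla u-\nabla f|^2+1-|\nabla f|^2\big)\,dx\lesssim\eta\,.\label{eq:f2}
\end{align}

We use the classical device of trapping $u$ between a semiconvex and a semiconcave function, given by the Hopf-Lax formulas
\begin{align*}
v(x)=\max_{3\leq|z|\leq9}\big(u(z)-|x-z|\big)\,,\qquad
w(x)=\min_{3\leq|z|\leq9}\big(u(z)+|x-z|\big)\,.
\end{align*}
For $x\in B_3$ the circle $\partial B_6(x)$ lies in $\lbrace3\leq|z|\leq9\rbrace$. So \eqref{eq:approx} and the Lipschitz bound on $u$ give
\begin{align*}
u-\eta\leq v\leq u\leq w\leq u+\eta\qquad\text{in }B_3\,.
\end{align*}
For $x\in B_2$ we have $|x-z|\geq1$ in these formulas. Hence, in $B_2$, the function $v+|x|^2/2$ is convex and $w-|x|^2/2$ is concave. Moreover $|\nabla v|=1$ a.e. in $B_2$, because at each point $v$ is touched from below by one of the functions $u(z)-|\cdot-z|$.

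Let $\rho\geq0$ be a fixed smooth even kernel supported in $B_1$, with integral $1$. Set $\e=\sqrt\eta/2$, $\rho_\e=\e^{-2}\rho(\cdot/\e)$ and $f=u*\rho_\e$. In $B_{3/2}$ we have
\begin{align*}
\nabla^2f=\nabla^2(v*\rho_\e)+(u-v)*\nabla^2\rho_\e\geq-\Big(1+\frac{C\eta}{\e^2}\Big)I=-(1+4C)I\,,
\end{align*}
and Jensen's inequality gives $f\geq v*\rho_\e\geq v-\e^2/2\geq u-2\eta$. The corresponding upper bounds follow by using $w$. This proves \eqref{eq:f1}.

To prove \eqref{eq:f2}, fix $\phi\in C_c^\infty(B_{3/2})$ with $\phi\geq\mathbf 1_{B_1}$. Let $\psi$ be either $u$ or $f$, and set $q=v-\psi+3\eta$, so that $0\leq q\leq5\eta$ in $B_{3/2}$. Using $|\nabla v|=1$, and then testing $\Delta v\geq-2$ against the nonnegative Lipschitz function $\phi q$, we find
\begin{align*}
\int\phi\,\big(|\nabla\psi-\nabla v|^2+1-|\nabla\psi|^2\big)\,dx
&=2\int\phi\,\nabla v\cdot\nabla q\,dx\\
&\leq2\int\big(2\phi+|\nabla\phi|\big)\,q\,dx\lesssim\eta\,.
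\end{align*}
Since $|\nabla\psi|\leq1$, the two choices of $\psi$ together give \eqref{eq:f2}.

Finally we compare $m$ with the smooth divergence-free field $n=-i\nabla f$. Extend $\Phi$ and $\alpha$ smoothly to $\R^2$, in such a way that the radial derivative of $\Phi$ at each $z\in\mathbb S^1$ is $\alpha(z)z$. Then $D\Phi=\alpha I$ on $\mathbb S^1$, and so $|D\Phi(z)-\alpha(z)I|\lesssim1-|z|^2$ for $|z|\leq1$. As $\dv n=0$ and $|\nabla n|\lesssim1$, the chain rule and Taylor's formula give, in $B_1$,
\begin{align*}
&|\dv\Phi(n)|\lesssim1-|n|^2\,,\\
&\big|\Phi(m)-\Phi(n)-\alpha(n)(m-n)\big|\lesssim|m-n|^2+1-|n|^2\,.
\end{align*}
By \eqref{eq:f2} and $\|\zeta\|_\infty\leq\|\nabla\zeta\|_\infty$, it follows that
\begin{align*}
\Big|\int\Phi(m)\cdot\nabla\zeta\,dx-\int\alpha(n)(m-n)\cdot\nabla\zeta\,dx\Big|\lesssim\eta\,\|\nabla\zeta\|_\infty\,.
\end{align*}
Since $m-n=-i\nabla(u-f)$ and $\dv(i\nabla\zeta)=0$, an integration by parts gives
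\begin{align*}
\int\alpha(n)(m-n)\cdot\nabla\zeta\,dx=-\int(u-f)\,\nabla[\alpha(n)]\cdot i\nabla\zeta\,dx\,.
\end{align*}
By \eqref{eq:f1}, this integral also has absolute value $\lesssim\eta\|\nabla\zeta\|_\infty$.
\end{proof}

\end{document}
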